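# *SpanCode*: Compressive Phase Retrieval from 4K−2 Measurements in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $K$-sparse signal $x\in\mathbb C^n$ is determined, up to a global phase, by $4K-2$ generic magnitude measurements. The efficient decoders known so far need more measurements, or else do not recover every signal. We introduce *SpanCode*, which removes this gap. It uses a single matrix with exactly $4K-2$ rows and recovers **every** $K$-sparse signal to any prescribed accuracy. Its bit complexity is polynomial in $K$, $\log n$ and the precision of the data. Adversarial noise of size $\tau$ causes an error of at most $2^{\mathrm{poly}(K,\log n)}\tau$.

We also prove a matching converse. Once $n\ge K16^K$, no scheme with $4K-3$ measurements has error proportional to the noise, whatever its running time or its constant of proportionality. Thus $4K-2$ is the exact number of measurements that stable recovery requires uniformly in $n$, and efficient decoding needs no additional measurement.

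## I. Introduction

### A. Phase Retrieval Problem

Many detectors record the magnitude of a complex linear measurement and lose its phase. Compressive phase retrieval asks for a $K$-sparse vector $x\in\mathbb C^n$, given the entrywise modulus $|Ax|$, where $A\in\mathbb C^{m\times n}$ may be designed.

Pedarsani, Yin, Lee and Ramchandran [1] set three goals for this problem: about $4K$ measurements, fast decoding, and high reliability. Their PhaseCode algorithm runs in linear time with $4K(1+\epsilon)$ measurements, after two relaxations. The support must be random, and a small constant fraction of it may be lost. The benchmark $4K$, however, belongs to the problem of recovering all of every sparse signal. Can that problem be solved efficiently at its fundamental limit? For linear measurements Prony's method does so, with $2K$ samples. We give a phaseless counterpart.

### B. Main Contributions

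(i) **Achievability.** We recover all $K$-sparse complex signals from $4K-2$ magnitudes, in time polynomial in $K$ and $\log n$. There is no assumption on the support, the phases or the dynamic range. Running time is counted in bit operations, and the noise may be adversarial.

(ii) **Converse.** We prove that stable recovery requires $4K-2$ measurements when $n$ is large.

(iii) **Method.** We show that fewer than $3.97K$ magnitudes suffice to confine the signal near a short list of subspaces of bounded dimension. We then convert this list decoder into a unique decoder at the optimal measurement count.

The result concerns complexity, and the algorithm is not practical. The degree of the polynomial and the threshold on $K$ are very large constants. Our bound on noise amplification is exponential, so each measurement must be read to polynomially many bits.

### C. Related Work

Wang and Xu [2] and Akçakaya and Tarokh [3] proved that $4K-2$ generic measurements determine every $K$-sparse signal. Their proofs give no efficient decoder. The lower bound $4K-O(\log K)$ follows from [4]. Wang and Xu conjectured that $4K-2$ measurements are necessary for injectivity. Our converse concerns stable recovery, and makes no claim about injectivity alone.

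Among efficient schemes for all signals, the smallest count we know of is the $6K-2$ of Nakos [5], for noiseless data in exact arithmetic. Kapetanović [6] recovers almost all signals, either from $4K$ measurements in time exponential in $K$, or from $8K-2$ measurements in polynomial time. The schemes in [1], [7], [8] are much faster than ours, but they succeed with high probability for a fixed or random signal. Those in [9], [10] tolerate far more noise, using a number of measurements that grows with $n$.

We borrow several ideas:

- Composing a linear sketch with a phase retrieval matrix appears in [10].
- List decoders that output a subspace, and the use of evasive sets to shrink it, come from coding theory [11].
- Our support stage adapts to $\mathbb C/\mathbb R$ an idea of Guruswami and Xing [12]. They list decode Reed–Solomon codes whose evaluation points lie in a subfield.
- The dimension counts are in the style of [13].
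- We bound condition numbers through the distance to ill-posed instances, as in [14].

### D. Paper Organization

Section II formulates the problem, and Section III explains the main idea. Section IV defines the matrix and the decoder. Section V states the theorems and proves them from three lemmas. Section VI concludes, and the Appendix proves the lemmas.

## II. Problem Formulation and Overview of the Main Result

Let $\Sigma_K$ be the set of vectors in $\mathbb C^n$ with at most $K$ nonzero entries. Unmarked norms are Euclidean, and
$$\operatorname{dist}(x,x')=\min_\theta\|x-e^{\mathrm i\theta}x'\|.$$
The decoder receives $y$ and $\tau>0$ with $\|y-|Ax|\|_\infty\le\tau$. We may assume $y\ge0$. Call $A$ *stable* if, for some finite $C$,
$$\operatorname{dist}(x,x')\le C\,\big\||Ax|-|Ax'|\big\|\qquad\text{for all }x,x'\in\Sigma_K.\tag{1}$$
If any decoder has error at most a fixed multiple of $\tau$, then $A$ is stable, by the triangle inequality. Informally, our main result is that stability costs exactly $4K-2$ measurements, and that a polynomial-time decoder attains this count.

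We use the following conventions.

- $\mathrm d(v,U)$ is the distance from $v$ to a subspace $U$. Subspaces are complex unless called real. Algorithms represent them by bases with rational real and imaginary parts.
- For a matrix $\Gamma$, we write $\Gamma_T$ for its columns in $T$ and $\Gamma^+$ for its pseudoinverse. We put $s_{\min}(\Gamma)=\min_{\|v\|=1}\|\Gamma v\|$.
- The norm of a polynomial is the norm of its coefficient vector.
- *Bounded* counts and dimensions are at most an absolute constant.
- A number is *tame* if it is at most $2^{(K\log n)^{O(1)}}$. The letter $\Lambda\ge1$ denotes a tame number that depends only on $K$ and $n$, and may change between occurrences. The decoder may use such numbers as thresholds.

Cramer's rule gives a fact that we use throughout. A rational matrix of size $K^{O(1)}$, with full column rank and entries of $(K\log n)^{O(1)}$ bits, has $s_{\min}\ge1/\Lambda$.

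## III. Main Idea of the SpanCode Algorithm

Unique recovery of $x$ from linear measurements needs $2K$ of them. Unique phase retrieval of a vector in $\mathbb C^N$ needs about $4N$ magnitudes. Composing the two costs about $8K$. We give up uniqueness in both stages.

First, $2.04N$ magnitudes suffice to confine a vector in $\mathbb C^N$ to a computable subspace of bounded dimension. Second, about $1.95K$ linear measurements suffice to confine a sparse vector to a short list of such subspaces. The saving over Prony's method arises because the positions of the nonzero entries are real, while the measurements are complex. The composition of these two stages has fewer than $4K-2$ rows.

This composition is not injective. We make it injective by padding it to $4K-2$ rows and adding a generic perturbation of tiny size $\eta$. The stability constant is then at most $\Lambda\eta^{-2}$.

The decoder cannot treat the perturbation as noise, since the perturbation is what identifies the signal. Instead it maintains a subspace $X$ within distance $\rho$ of $x$, and accounts exactly for the action of the perturbation on $X$. What remains is noise of size $\Lambda\eta\rho$. One round of list decoding then improves $\rho$ to $\Lambda\eta^{1/2}\rho$, at the price of a larger dimension. Five rounds gain a factor $\eta^{5/2}$. Stability now lets us return to a single vector at a cost of $\eta^{-2}$, so the whole cycle is a contraction.

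## IV. SpanCode Algorithm

### A. Measurement Design

Fix
$$k_*=10^{40},\qquad s=10^6k_*,\qquad t=2.01s,\qquad L=(80k_*+1)K,$$
and let $K$ exceed a sufficiently large absolute constant. A *random matrix* has independent entries whose real and imaginary parts are uniform on a dyadic grid in $[-1,1)$. The grid has $(K\log n)^{O(1)}$ bits of precision, as fixed in Lemma 6.

**The linear sketch.** For $x\in\mathbb C^n$ put
$$f_x(w)=\sum_{j=1}^n\frac{x_j}{w-j},\qquad \mu(x)=\Big(\sum_{j=1}^n x_j\,j^i\Big)_{0\le i<L},$$
and let $Vx=(f_x(-1),\dots,f_x(-2K))$. Set $h=\lfloor K/2\rfloor$. The first $K+h$ sample points form the *head*, and the other $r=K-h$ form the *tail*. Split $Vx=(V_1x,V_2x)$ accordingly. Define
$$Jx=\big(V_1x,\;G_2V_2x,\;G_3\,\mu(x)\big),$$
where $G_2$ and $G_3$ are random matrices with $\lceil0.4K\rceil$ and $\lceil0.05K\rceil$ rows. Then $J$ has $N\le1.95K+2$ rows.

**The phase retrieval matrix.** Let $M=\lceil1.01N/s\rceil$. Take random matrices $F\in\mathbb C^{Ms\times N}$ and $H\in\mathbb C^{t\times s}$. The matrix $B$ applies $F$, cuts the result into $M$ blocks of length $s$, and applies $H$ to each block. It has $Mt\le3.96K+O(1)$ rows. We pad it with zero rows to $m=4K-2$ rows.

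**The measurement matrix** is
$$A=BJ+\eta\,GV.\tag{2}$$
Here $G\in\mathbb C^{m\times2K}$ is random, and $\eta$ is a negative power of $4$ chosen in Section V-A. *No occurrence of $\Lambda$ depends on $\eta$.*

### B. Decoding Algorithm

The decoder keeps an estimate $\hat x$ and an error bound $\rho$. It starts with $\hat x=0$ and an upper bound $\rho$ on $\|x\|$. While $\tau\le\eta^3\rho$, it runs the following *epoch*.

1. Start a list with the single subspace $\operatorname{span}(\hat x)$.
2. Perform five *rounds*. Each round replaces every listed subspace by a list of subspaces, each supported on at most $K$ coordinates.
3. Find a vector in one of the listed subspaces that fits the data.
4. Delete its small entries and round the others. Call the result $\hat x$, and halve $\rho$.

The rounds and the thresholds are specified in Section V-A.

## V. Main Result

**Theorem 1.** *There is an absolute constant $K_0$ such that the following holds for all $n\ge K\ge K_0$. A description of the matrix $A\in\mathbb C^{(4K-2)\times n}$ in (2) can be sampled, and any of its columns computed, in time $\mathrm{poly}(K,\log n)$. With probability at least $1-2^{-K}$, this matrix has the following property.*

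*For every $x\in\Sigma_K$, and all rational $y$ and $\tau>0$ with $\|y-|Ax|\|_\infty\le\tau$, SpanCode returns $\hat x$ with*
$$\operatorname{supp}\hat x\subseteq\operatorname{supp}x,\qquad \operatorname{dist}(\hat x,x)\le2^{\mathrm{poly}(K,\log n)}\,\tau .$$
*The decoder is deterministic. Its bit complexity is polynomial in $K$, $\log n$ and the bit length of $(y,\tau)$.*

In particular, reading noiseless measurements to $b+\mathrm{poly}(K,\log n)$ binary places gives error at most $2^{-b}$. The support is recovered exactly once this error is below the smallest nonzero $|x_j|$.

**Theorem 2.** *Let $K\ge2$ and let $A\in\mathbb C^{m\times n}$ be stable. Suppose that $n\ge K16^K$, or that $n\ge2K-1$ and some column of $A$ has no zero entry. Then $m\ge4K-2$.*

### A. Proof of Theorem 1

The proof rests on three lemmas. Their proofs use a bounded number of events, each of which fails with probability at most $4^{-K}$. So all three conclusions hold together with probability at least $1-2^{-K}$. In the first two lemmas, $k$ is any integer with $1\le k\le k_*$.

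**Lemma 3 (phase stage).** *Given $y\ge0$, a subspace $E\subseteq\mathbb C^m$ of dimension at most $k$, and $\delta,R>0$, one can compute in polynomial time a subspace $U\subseteq\mathbb C^N$ of dimension at most $3\cdot10^5k$ with the following property. If $\|u\|<R$, $e\in E$ and $\||Bu+e|-y\|_\infty<\delta$, then $\mathrm d(u,U)\le\Lambda\delta$.*

The proof is in Appendix B.

**Lemma 4 (support stage).** *Given a subspace $U\subseteq\mathbb C^N$ of dimension at most $k$, and $\epsilon>0$, one can compute in polynomial time a list of subspaces of $\mathbb C^n$ with the following properties. Each has dimension at most $80k$ and is supported on at most $80kK$ coordinates. Every $z\in\Sigma_K$ with $\|z\|\le1$ and $\mathrm d(Jz,U)\le\epsilon^2$ is within $\Lambda\epsilon$ of one of them.*

The proof is in Appendix C.

**Lemma 5 (separation).** *For all $x,x'\in\Sigma_K$,*
$$\operatorname{dist}(x,x')\le\Lambda\eta^{-2}\big\||Ax|-|Ax'|\big\|.$$

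The proof is in Appendix D.

Taking $x'=0$ in Lemma 5 shows that $\|x\|<R:=\Lambda\eta^{-2}(\|y\|_1+\tau)$. The decoder starts with $\rho=R$.

**One round.** Call a pair $(X,\rho)$ *valid* if every vector of the subspace $X$ is supported in $\operatorname{supp}x$, and $\mathrm d(x,X)\le\rho$. Suppose that $(X,\rho)$ is valid, that $\dim X\le k\le10^{32}$, and that $\tau\le\eta\rho$. Let $\xi\in X$ be the point nearest to $x$.

We have
$$Ax=BJx+\eta GV\xi+\eta GV(x-\xi),$$
and the last term has norm at most $\Lambda\eta\rho$. Apply Lemma 3 with $E=GVX$ and $\delta=\Lambda\eta\rho$. It returns $U$ with $\mathrm d(Jx,U)\le\Lambda\eta\rho$.

By validity, $z=(x-\xi)/\rho$ is $K$-sparse and has norm at most $1$. Moreover $\mathrm d(Jz,\,U+JX)\le\Lambda\eta$. Apply Lemma 4 to $U+JX$ with $\epsilon=\Lambda\sqrt\eta$. One of the listed subspaces $X'$ satisfies
$$\mathrm d(x,\,X+X')\le\rho':=\Lambda\sqrt\eta\,\rho .$$

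It remains to restore the condition on supports. For each listed $X'$, enumerate all sets of the form
$$S=\{j:|v_j|>\rho'\},\qquad v\in X+X'.$$
These sets are determined by the signs of $O(K)$ quadratic polynomials in a bounded number of variables. They can therefore be listed in polynomial time (Appendix A). For each such $S$ with $|S|\le K$, output the coordinate projection of $X+X'$ onto $S$.

Take the correct $X'$, and let $v\in X+X'$ be the point nearest to $x$. Its set $S$ lies in $\operatorname{supp}x$, and $|x_j|\le2\rho'$ outside $S$. Hence $\|x-v_S\|\le(1+2\sqrt K)\rho'$.

Thus every output has dimension at most $10^8k$. One output is valid with radius $\Lambda_1\sqrt\eta\,\rho$, where $\Lambda_1\ge1$ is a fixed tame number.

**One epoch.** Assume that
$$\operatorname{supp}\hat x\subseteq\operatorname{supp}x,\qquad\operatorname{dist}(\hat x,x)\le\rho,\tag{3}$$
and that $\tau\le\eta^3\rho$. Then $(\operatorname{span}\hat x,\rho)$ is valid. Put $\rho_i=(\Lambda_1\sqrt\eta)^i\rho$. We have $\tau\le\eta\rho_i$ for $i\le4$, so the analysis above applies to all five rounds. The final list contains a subspace within $\rho_5$ of $x$.

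Since $\|A\|\le\Lambda$ and $\tau\le\rho_5$, some listed subspace contains a vector $x'$ with
$$\||Ax'|-y\|_\infty<\Lambda\rho_5 .$$
On each subspace this is a system of strict polynomial inequalities in a bounded number of variables. So we can find a rational solution $x'$ in polynomial time. Every listed subspace lies in $\Sigma_K$. Whichever solution we find, Lemma 5 therefore gives
$$\operatorname{dist}(x',x)\le\Lambda\eta^{-2}\rho_5\le\Lambda_2\sqrt\eta\,\rho,$$
where $\Lambda_2$ is tame and independent of $\eta$.

Now choose $\eta$ so that $\Lambda_2\sqrt\eta\le1/(20K)$ and $1/\eta$ is tame. Put $\kappa=\rho/(20K)$. Delete the entries of $x'$ of modulus at most $\kappa$. The remaining entries lie in $\operatorname{supp}x$. Round each of them to a dyadic grid with spacing between $\kappa/2$ and $\kappa$. The result is within $(1+2\sqrt K)\kappa\le\rho/2$ of $x$, up to phase. So (3) holds with $\rho/2$ in place of $\rho$.

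**Termination and cost.** The decoder stops with $\rho<\eta^{-3}\tau$, which is the stated error bound. There are $O(1+\log(R/\tau))$ epochs. Each is a composition of a bounded number of polynomial-time steps, and it evaluates only the columns of $A$ on the listed supports. Rounding keeps the bit length of $\hat x$ polynomial from one epoch to the next. ∎

### B. Proof of Theorem 2

Suppose that $m\le4K-3$. If $n\ge K16^K$, then some $2K-1$ columns have the same pattern of zeros. Keep these columns, and delete the rows that vanish on them. In either case of the theorem, we may thus assume that $n=2K-1$ and that the first column has no zero entry. By repeating a row we may also assume that $m=4K-3$.

Let $S=\{1,\dots,K\}$ and $T=\{1,K+1,\dots,2K-1\}$. By (1), $Ax\ne0$ for nonzero $x\in\Sigma_K$. So
$$\Psi([x],[x'])=\frac{|Ax|^2}{\|Ax\|^2}-\frac{|Ax'|^2}{\|Ax'\|^2}$$
is a smooth map from $\mathbb P(\mathbb C^S)\times\mathbb P(\mathbb C^T)$ to the hyperplane of vectors in $\mathbb R^m$ with coordinate sum zero. Both spaces have real dimension $4K-4$. By (1), the only zero of $\Psi$ is $([e_1],[e_1])$.

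We claim that this zero is regular. Let $(p,p')$ lie in the kernel of the derivative, where $p\in\mathbb C^{S\setminus\{1\}}$ and $p'\in\mathbb C^{T\setminus\{1\}}$. Put
$$x_\epsilon=\frac{e_1+\epsilon p}{\|A(e_1+\epsilon p)\|},\qquad x'_\epsilon=\frac{e_1+\epsilon p'}{\|A(e_1+\epsilon p')\|}.$$
Then $|Ax_\epsilon|^2-|Ax'_\epsilon|^2=O(\epsilon^2)$. Since $Ae_1$ has no zero entry, also $|Ax_\epsilon|-|Ax'_\epsilon|=O(\epsilon^2)$.

On the other hand, $p$ and $p'$ have disjoint supports. So $\operatorname{dist}(x_\epsilon,x'_\epsilon)\ge c\,\epsilon\|(p,p')\|$ for some $c>0$ and all small $\epsilon>0$. Now (1) forces $p=p'=0$, which proves the claim.

Hence $\Psi$ has degree $1$ modulo $2$ [17, §4]. But its domain is a closed manifold and its target is not compact. So $\Psi$ omits a value and has degree $0$. This is a contradiction. ∎

## VI. Conclusion

Stable recovery of all $K$-sparse complex signals, for arbitrary $n$, requires $4K-2$ magnitude measurements. For large $K$, SpanCode attains this number with bit complexity polynomial in $K$ and $\log n$. We have not obtained a deterministic construction, nearly linear decoding time, or the best possible noise amplification at this measurement count.

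## Appendix

### A. Tools

We use three standard facts from real algebraic geometry [15].

- **Dimension.** A projection does not increase the dimension of a semialgebraic set. The dimension of such a set is at most that of its projection plus the largest dimension of a fiber. These dimensions are always real.
- **Quantifier elimination.** Call a set *simple* if it is defined by an existential formula with $K^{O(1)}$ variables and $K^{O(1)}$ polynomials of degree $K^{O(1)}$, with arbitrary real coefficients. A simple set is a Boolean combination of sign conditions on $2^{K^{O(1)}}$ polynomials of degree $2^{K^{O(1)}}$.
- **Bounded dimension.** For rational polynomials in a bounded number of variables, three tasks take polynomially many bit operations: eliminating quantifiers, listing the realizable sign patterns, and finding a rational solution of a solvable system of strict inequalities.

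**Lemma 6.** *Let $\mathcal B\subset\mathbb R^\nu$, with $\nu\le K^{O(1)}$, be a union of a tame number of simple sets with empty interior. A random point of a dyadic grid in $[-1,1)^\nu$, with $(K\log n)^{O(1)}$ bits of precision, is at distance at least $1/\Lambda$ from $\mathcal B$ with probability at least $1-4^{-K}$. Neither $\Lambda$ nor the precision depends on the coefficients defining $\mathcal B$.*

*Proof.* Eliminate quantifiers. A set with empty interior lies in the zero set of the product of its nonzero defining polynomials. So $\mathcal B$ lies in the zero set of one nonzero polynomial of tame degree $\Delta$.

By [16, Theorem 1.1], a uniform point in a ball of radius $\varrho$ is within $\sigma$ of this zero set with probability at most $16e\nu\Delta\sigma/\varrho$, provided that $\sigma\le\varrho/((4\Delta+1)\nu)$. The ball of radius $\sqrt\nu$ contains the cube, and its volume is at most $\nu^{\nu/2}$ times larger. So for some tame $1/\sigma$, a uniform point of the cube is farther than $\sigma$ from $\mathcal B$ with probability at least $1-4^{-K}$. Round this point down to a grid of spacing at most $\sigma/(2\sqrt\nu)$. ∎

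**Lemma 7 (evasion).** *Let $Z_\pi\subseteq\mathbb C^a\times\mathbb C^b$, for $\pi\in\mathbb R^p$, be the fibers of a simple set. Suppose that each has dimension at most $q$, and that*
$$(\ell+1)(2b-q)>p.\tag{4}$$
*With probability at least $1-4^{-K}$, a random matrix $\Gamma\in\mathbb C^{b\times a}$ satisfies, for all $\pi$ and all $(u_0,v_0),\dots,(u_\ell,v_\ell)\in Z_\pi$,*
$$s_{\min}([u_0\cdots u_\ell])\le\Lambda\max_i\|\Gamma u_i-v_i\|.$$

*Proof.* Call $\Gamma$ bad if, for some $\pi$, there are linearly independent $u_0,\dots,u_\ell$ with $(u_i,\Gamma u_i)\in Z_\pi$ for all $i$. The choices of $\pi$ and of the $\ell+1$ pairs form a set of dimension at most $p+(\ell+1)q$. Each choice confines $\Gamma$ to an affine space of real codimension $2b(\ell+1)$. By (4), the bad set has empty interior. By Lemma 6, $\Gamma$ is at Frobenius distance at least $1/\Lambda$ from it.

Let $\mathbf u$ and $\mathbf v$ be the matrices with columns $u_i$ and $v_i$. We may assume that $\mathbf u$ has full column rank. Then $\Gamma+(\mathbf v-\Gamma\mathbf u)\mathbf u^+$ is bad. Hence $1/\Lambda\le\|\mathbf v-\Gamma\mathbf u\|_F/s_{\min}(\mathbf u)$. ∎

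**Lemma 8 (spanning).** *Let $\Omega$ be defined by strict polynomial inequalities in a bounded number of variables, and let $u$ be a rational map defined on $\Omega$, all with rational coefficients. Suppose that $Y=u(\Omega)$ lies in a ball, and that any $\ell+1$ points of $Y$ form a matrix with $s_{\min}\le\lambda$, where $\ell$ is bounded. Then one can find in polynomial time at most $\ell$ rational points $\theta_i\in\Omega$ such that all of $Y$ is within $2\sqrt{\ell+1}\,\lambda$ of $W=\operatorname{span}\{u(\theta_i)\}$.*

*Proof.* Let $\ell'=\min(\ell,\dim\operatorname{span}Y)$. Choose $\ell'$ points of $Y$ whose volume, the square root of their Gram determinant, exceeds half its supremum. This is a computation in a bounded number of variables. If $\ell'=\dim\operatorname{span}Y$, then $Y\subseteq W$.

Otherwise $\ell'=\ell$. Adjoin any $v\in Y\setminus W$ to the chosen points. Comparing volumes shows that each of these $\ell+1$ vectors is at distance at least $\mathrm d(v,W)/2$ from the span of the others. So $\lambda\ge\mathrm d(v,W)/(2\sqrt{\ell+1})$. ∎

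**Lemma 9 (free coordinates).** *Let $\mathcal L$ be a real or complex matrix with $a$ columns, where $\ell\le a\le K^{O(1)}$ and $\ell$ is bounded. Suppose that at most $\ell$ of its $a$ singular values are below $1/\Lambda$. Then some set $I$ of $\ell$ columns has $s_{\min}(\mathcal L_{I^c})\ge1/\Lambda$. Consequently, for all $v$ and $b$, the vector $\hat v$ given by*
$$\hat v_I=v_I,\qquad\hat v_{I^c}=\mathcal L_{I^c}^+(b-\mathcal L_Iv_I)\tag{5}$$
*satisfies $\|\hat v-v\|\le\Lambda\|\mathcal Lv-b\|$.*

*Proof.* Let the columns of $O$ be orthonormal right singular vectors for the $\ell$ smallest singular values. By the Cauchy–Binet formula, some $\ell$ rows $I$ of $O$ form a matrix whose determinant has modulus at least $a^{-\ell/2}$. That matrix has norm at most $1$, so its $s_{\min}$ is also at least $a^{-\ell/2}$.

Let $u_I=0$, and write $u=Oc+w$ with $w$ orthogonal to the range of $O$. Restricting to $I$ gives $\|c\|\le a^{\ell/2}\|w\|$. Also $\|w\|\le\Lambda\|\mathcal Lu\|$. Thus $\|u\|\le\Lambda\|\mathcal Lu\|$. Finally, $v_{I^c}-\hat v_{I^c}=\mathcal L_{I^c}^+(\mathcal Lv-b)$. ∎

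### B. Proof of Lemma 3

**Inner blocks.** Apply Lemma 7 to $H$. The parameter is $\pi=(y',E')\in\mathbb R^t\times\mathbb C^{t\times k}$, and
$$Z_\pi=\mathbb C^s\times\{v\in\mathbb C^t:\ |v+E'\xi|=y'\text{ for some }\xi\in\mathbb C^k\}.$$
Here $p=t(2k+1)\le6.03ks$ and $q=2s+t+2k$. So $2t-q\ge s/200$, and (4) holds with $\ell_1=1300k$.

Write $y^{(i)}$ and $e^{(i)}$ for the $i$-th blocks of $y$ and $e$. Define
$$Y_i=\big\{v\in\mathbb C^s:\ \|v\|<\Lambda R,\ \ \big\||Hv+e^{(i)}|-y^{(i)}\big\|_\infty<\delta\text{ for some }e\in E\big\}.$$
This set contains the $i$-th block of $Fu$, for every $u$ as in the statement.

Let $\pi$ consist of $y^{(i)}$ and the $i$-th block of a spanning matrix of $E$. For $v\in Y_i$, adjusting moduli moves $Hv$ by at most $\sqrt t\,\delta$ to a vector $v'$ with $(v,v')\in Z_\pi$. So any $\ell_1+1$ points of $Y_i$ have $s_{\min}\le\Lambda\delta$. Since $s$ and $k$ are bounded, Lemma 8 applies, with the pair $(v,e)$ as the variable. It yields a subspace $W_i$ of dimension at most $\ell_1$ that is within $\Lambda\delta$ of every point of $Y_i$.

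**Combining the blocks.** Let $\Pi$ be the orthogonal projection onto the orthogonal complement of $W_1\oplus\dots\oplus W_M$. Then $\|\Pi Fu\|\le\Lambda\delta$.

Apply Lemma 7 to $F$. The parameter ranges over all $M$-tuples of $s\times\ell_1$ matrices, and $Z_\pi$ is the product of $\mathbb C^N$ with the direct sum of their ranges. Here $p=2Ms\ell_1$ and $q=2N+2M\ell_1$. Since $Ms\ge1.01N$ and $\ell_1\le s/202$, we have $2Ms-q\ge Ms/101$. So (4) holds with $\ell_2=202\ell_1\le3\cdot10^5k$.

Take the $u_i$ in Lemma 7 orthonormal, and take $v_i=Fu_i-\Pi Fu_i$. This shows that $\Pi F$ has at most $\ell_2$ singular values below $1/\Lambda$. Find the set $I$ of Lemma 9 for $\mathcal L=\Pi F$ by trying all sets of size $\ell_2$. Let $U$ be the subspace swept out by (5) with $b=0$, as $v_I$ varies. Then $\dim U\le\ell_2$ and $\mathrm d(u,U)\le\Lambda\|\Pi Fu\|\le\Lambda\delta$. ∎

### C. Proof of Lemma 4

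We need two facts about the functions $f_z$. First, for any polynomial $\gamma$,
$$\gamma f_z=f_{\gamma z}+(\text{a polynomial of degree}<\deg\gamma),\qquad(\gamma z)_j:=\gamma(j)z_j.\tag{6}$$

Second, let $g=f_a+\varphi$, where $a\in\Sigma_K$ and $\varphi$ is a polynomial of degree less than $d\le K$. Then
$$\|a\|+\|\varphi\|\le\Lambda\max_{1\le i\le K+d}|g(-i)|.\tag{7}$$
Indeed, a nonzero $g$ has a numerator of degree less than $K+d$. So for each support, the rational matrix that evaluates $g$ at these points has full column rank.

We always put $\{0\}$ on the list. Since $\|z\|\le1$, we may then assume that $\epsilon\le1/\Lambda$ for any fixed tame $\Lambda$.

Parametrize $U$ linearly by $\xi\in\mathbb C^k$. Write its points as $(u_1(\xi),u_2(\xi),u_3(\xi))$, following the three parts of $J$. Fix $z$ as in the statement, and let $\xi^*$ give a point within $\epsilon^2$ of $Jz$. The algorithm does not know $\xi^*$. It computes symbolically with rational functions of $\xi$, and we analyze their values at $\xi^*$.

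**Step 1: a multiplier that makes the signal nearly real.** Let $\gamma$ range over complex polynomials of degree at most $h$, and $\beta$ over real polynomials of degree less than $h$. Consider the real-linear map
$$\mathcal M(\xi):(\gamma,\beta)\mapsto\Big(\operatorname{Im}\big(\gamma(w)\,u_1(\xi)_w\big)-\beta(w)\Big)_{w\in\text{head}}.$$
It has $3h+2$ columns and only $K+h$ rows, so its kernel is nonzero. Put
$$\mathcal P(\xi)=\epsilon^4\big(\mathcal M^{\mathsf T}\mathcal M+\epsilon^4\,\mathrm{Id}\big)^{-1}.$$
Then $\|\mathcal P\|=1$ and $\|\mathcal M\mathcal P\|\le\epsilon^2/2$. Let $(\gamma,\beta)$ be the $\iota$-th column of $\mathcal P(\xi)$. The algorithm tries every $\iota$. For some $\iota$, this column has norm between $(3h+2)^{-1/2}$ and $1$ at $\xi^*$. We analyze that choice.

For real $w$, set
$$g(w)=\operatorname{Im}\big(\gamma(w)f_z(w)\big)-\beta(w).$$
Then $|g|\le\Lambda\epsilon^2$ on the head. The poles of $f_z$ are real. So by (6), $g$ is $f_{\operatorname{Im}(\gamma z)}$ plus a polynomial of degree less than $h$. Now (7) gives
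$$|g(w)|+|g'(w)|\le\Lambda\epsilon^2\qquad\text{at every tail point }w.\tag{8}$$
Interpolating $\beta$ on the head gives $\|\beta\|\le\Lambda(\|\gamma\|+\epsilon^2)$. As $\epsilon$ is small, it follows that $\|\gamma\|\ge1/\Lambda$.

**Step 2: the tail, up to 40 real parameters.** Put $\omega_w=\epsilon^2/(\epsilon^2+|\gamma(w)|^2)$. Consider the following real-linear system $\mathcal Lv=b$ for $v\in\mathbb C^r$, in which $w$ ranges over the tail:
$$\begin{aligned}
\epsilon^{-1}\operatorname{Im}(\gamma(w)v_w)&=\epsilon^{-1}\beta(w),\\
\omega_w\operatorname{Im}(\gamma'(w)v_w)&=\omega_w\beta'(w),\\
G_2v&=u_2(\xi).
\end{aligned}\tag{9}$$
At $v=V_2z$, the residuals of the first two equations are
$$g(w)/\epsilon\qquad\text{and}\qquad\omega_w\big(g'(w)-\operatorname{Im}(\gamma(w)f_z'(w))\big).$$
Using (8) and $\omega_w|\gamma(w)|\le\epsilon/2$, we get $\|\mathcal LV_2z-b\|\le\Lambda\epsilon$.

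We claim that $\mathcal L$ has at most $40$ singular values below $1/\Lambda$. Let $c_w$ be whichever of $\gamma(w)/\epsilon$ and $\omega_w\gamma'(w)$ has the larger modulus. Treating the cases $|\gamma(w)|\ge\epsilon$ and $|\gamma(w)|<\epsilon$ separately gives
$$|c_w|\ge\min\big\{1,\ \tfrac12\max(|\gamma(w)|,|\gamma'(w)|)\big\}.$$
The values of $\gamma$ and $\gamma'$ at any $\lfloor h/2\rfloor+1$ tail points determine $\gamma$, by Hermite interpolation. Since $\|\gamma\|\ge1/\Lambda$, we have $|c_w|\ge1/\Lambda$ at all but at most $h/2$ tail points. Reset $c_w$ to $0$ at those exceptional points.

For any $c\in\mathbb C^r$ with at most $h/2$ zero entries, let
$$\mathcal R_c=\{v\in\mathbb C^r:\operatorname{Im}(c_wv_w)=0\text{ for all }w\}.$$
Its real dimension is at most $r+h/2\le0.75K+1$. Apply Lemma 7 to $G_2$, with $Z_c=\mathcal R_c\times\{0\}$ for such $c$ and $Z_c=\emptyset$ otherwise. Here $p=2r\le K+1$ and $2\lceil0.4K\rceil-q\ge0.05K-1$. So (4) holds with $\ell=20$.

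Suppose that $\|\mathcal Lv\|\le\lambda\|v\|$ on a real subspace of dimension $41$. Complex orthogonality to one vector imposes two real conditions, so this subspace contains $21$ complex-orthonormal vectors. Each of them is within $\Lambda\lambda$ of some $v_i\in\mathcal R_c$, and then $\|G_2v_i\|\le\Lambda\lambda$. Lemma 7 gives
$$1-\Lambda\lambda\le s_{\min}([v_0\cdots v_{20}])\le\Lambda\lambda .$$
Hence $\lambda\ge1/\Lambda$, which proves the claim.

The algorithm tries every set $I$ of $40$ real coordinates, and treats $\zeta=v_I\in\mathbb R^{40}$ as a new parameter. Put $\theta=(\xi,\zeta)$. Formula (5) defines a rational function $\hat v(\theta)$ wherever $\mathcal L_{I^c}$ has full column rank. Let $\hat f(\theta)=(u_1(\xi),\hat v(\theta))\in\mathbb C^{2K}$. By Lemma 9, for some $I$ and some $\theta^*=(\xi^*,\zeta^*)$,
$$\|\hat f(\theta^*)-Vz\|\le\Lambda\epsilon .$$

**Step 3: a regularized Prony step.** Let $P_\theta$, of degree less than $K$, and $Q_\theta$, monic of degree $K$, minimize
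$$\sum_{i=1}^{2K}\big|Q(-i)\hat f(\theta)_i-P(-i)\big|^2+\epsilon^2\big(\|P\|^2+\|Q\|^2\big).$$
The minimizer is unique and depends rationally on $\theta$.

We can write $f_z=P_0/Q_0$ with polynomials of this form and of tame norm. So the minimum at $\theta^*$ is at most $\Lambda\epsilon^2$. At $\theta^*$, therefore, $\|P\|,\|Q\|\le\Lambda$, and $|Qf_z-P|\le\Lambda\epsilon$ at all $2K$ sample points. By (6) and (7),
$$Qf_z-P=f_a+\varphi,\qquad a\in\Sigma_K,\quad\deg\varphi<K,\quad\|a\|+\|\varphi\|\le\Lambda\epsilon.\tag{10}$$

Expand $P_\theta/Q_\theta=\sum_{i\ge0}\hat\mu_iw^{-i-1}$ at infinity, and let $\hat\mu(\theta)=(\hat\mu_i)_{i<L}$. The corresponding coefficients of $f_z$ are $\mu(z)$. Since $Q$ is monic with tame norm, the first $O(K)$ coefficients of $1/Q$ at infinity are tame. Dividing (10) by $Q$ thus gives
$$\|\hat\mu(\theta^*)-\mu(z)\|\le\Lambda\epsilon.\tag{11}$$

Steps 1–3 compose three matrix inversions and one truncated expansion. So all the functions involved have degree $K^{O(1)}$. As $\theta$ has a bounded number of coordinates, they can be computed symbolically in polynomial time.

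**Step 4: returning to a subspace.** Condition on $G_2$ and apply Lemma 7 to $G_3$. The parameter $\pi$ consists of $\epsilon$ and the $N\times k$ matrix that parametrizes $U$. The set $Z_\pi$ consists of all pairs $(\hat\mu(\theta),u_3(\xi))$, over all $\iota$, all $I$, and all $\theta$ where they are defined.

This family is simple and does not depend on $G_3$. It has $p=2Nk+1\le4Kk$ and $q=2k+40$. So $2\lceil0.05K\rceil-q\ge0.05K$, and (4) holds with $\ell=80k$.

For each $(\iota,I)$, let $\Omega$ be the set of $\theta$ for which $\mathcal L_{I^c}$ has positive Gram determinant and
$$\|P_\theta\|<\Lambda,\qquad\|Q_\theta\|<\Lambda,\qquad\|G_3\hat\mu(\theta)-u_3(\xi)\|<\Lambda\epsilon .$$
For the correct $(\iota,I)$ we have $\theta^*\in\Omega$, by Step 3. Lemmas 7 and 8 yield at most $80k$ points $\theta_i\in\Omega$ such that $W=\operatorname{span}\{\hat\mu(\theta_i)\}$ is within $\Lambda\epsilon$ of every point of $\hat\mu(\Omega)$. By (11),
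$$\mathrm d(\mu(z),W)\le\Lambda\epsilon.\tag{12}$$

**Step 5: locating the support.** Let $\tilde Q=\prod_iQ_{\theta_i}=\sum_l\tilde Q_lw^l$. It is monic, has tame norm, and has degree $D\le80kK\le L-K$. Each $\tilde QP_{\theta_i}/Q_{\theta_i}$ is a polynomial. So every $v\in W$ satisfies
$$\sum_l\tilde Q_l\,v_{i+l}=0\qquad(0\le i<K).$$
By (12), $\big|\sum_j\tilde Q(j)z_j\,j^i\big|\le\Lambda\epsilon$ for $0\le i<K$. Inverting a Vandermonde matrix on $\operatorname{supp}z$ gives $|\tilde Q(j)z_j|\le\Lambda\epsilon$ for all $j$.

Put
$$T=\{j\in\{1,\dots,n\}:|\tilde Q(j)|<2^{-D}\}.$$
Then $\|z_{T^c}\|\le\Lambda\epsilon$. Each $j\in T$ is at distance less than $1/2$ from a root of $\tilde Q$, so $|T|\le D$. When $D>0$, we find $T$ in polynomial time by isolating the real roots of the real polynomial $|\tilde Q(w)|^2-4^{-D}$.

Let $\mu_T$ be the $L\times|T|$ Vandermonde matrix with nodes in $T$. It has full column rank. Add the subspace $\mu_T^+W\subseteq\mathbb C^T$ to the list. Since $z_T=\mu_T^+\mu(z_T)$, the bound on $z_{T^c}$ and (12) show that $z$ is within $\Lambda\epsilon$ of this subspace. There are $K^{O(1)}$ choices of $(\iota,I)$, so the whole list is computed in polynomial time. ∎

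### D. Proof of Lemma 5

Condition on $B$ and $J$, and fix $\eta\le1$. Call $G$ bad if there are $x,x'\in\Sigma_K$ with $|Ax|=|Ax'|$ and $D:=xx^*-x'x'^*\ne0$.

We first repeat the dimension count of [2], [3]. Fix two supports of size $K$, with union $T$. The corresponding matrices $D$, scaled to unit norm, form a set of dimension at most $2(2K-1)-1=4K-3$. The Cauchy matrix $V_T$ has full column rank. So as a row of $G$ varies, the corresponding row $a$ of $A_T$ ranges over all of $\mathbb C^T$. For fixed $D\ne0$, the condition $aDa^*=0$ therefore has codimension at least one in each of the $4K-2$ rows.

Hence the bad set is a union of at most $n^{2K}$ simple sets with empty interior. By Lemma 6, $G$ is at distance at least $1/\Lambda$ from it. Since $\eta$ enters only through coefficients, this $\Lambda$ is independent of $\eta$.

Now take any $x,x'\in\Sigma_K$ with $D\ne0$, and let $T$ be as above. After exchanging $x$ and $x'$ if necessary, write
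$$D=\lambda_1v_1v_1^*-\lambda_2v_2v_2^*,\qquad\lambda_1\ge\lambda_2\ge0,$$
with orthonormal $v_1,v_2\in\mathbb C^T$. For a row $a$ of $A_T$, put $\alpha=|av_1|$ and $\alpha'=\sqrt{\lambda_2/\lambda_1}\,|av_2|$. We can make $aDa^*$ vanish by adding to $a$ a multiple of $v_1^*$ of norm $|\alpha-\alpha'|$. Moreover,
$$|\alpha-\alpha'|^2\le|\alpha^2-\alpha'^2|=|aDa^*|/\lambda_1 .$$

Doing this in every row gives a perturbation $\Delta$ of $A_T$ with
$$\lambda_1\|\Delta\|_F^2\le\big\||Ax|^2-|Ax'|^2\big\|_1\le\Lambda(\|x\|+\|x'\|)\,\big\||Ax|-|Ax'|\big\|.\tag{13}$$
The matrix $G+\eta^{-1}\Delta V_T^+$ is bad, so $\|\Delta\|_F\ge\eta/\Lambda$.

Finally, rotate $x'$ so that $x^*x'\ge0$. This does not change $D$. The identity $(\lambda_1+\lambda_2)^2=2\operatorname{tr}D^2-(\operatorname{tr}D)^2$ gives
$$2\lambda_1\ge\lambda_1+\lambda_2=\|x-x'\|\,\|x+x'\|\ge\operatorname{dist}(x,x')\,\frac{\|x\|+\|x'\|}{\sqrt2}.$$
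Substituting both bounds into (13) proves the lemma. ∎
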